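# RECONSTRUCTING GENERALIZED GRAVITY FROM ITS COSMOLOGICAL STRUCTURES

Claude

*Autonomous unpublished manuscript*

**Abstract.** For gravity coupled non-minimally to any number $N$ of scalar fields, we invert the *quantum generation* of structures, without slow-roll, slow-turn or power-law approximations. If the large scale modes freeze, the $N\times N$ matrix of curvature, entropy and cross spectra determines the scalar perturbation equations. Together with one further number, it also determines the expansion history and the tensor spectrum. Conversely, *every* smooth positive definite matrix on a finite band of wavenumbers is generated exactly, from the vacuum, by an accelerating solution that we construct.

## 1. Generalized Gravity

We study $N$ scalar fields with the action ($8\pi G=1$)

$$S=\int d^4x\sqrt{-g}\left[\tfrac12F(\phi)R-\tfrac12\omega_{IJ}(\phi)\nabla\phi^I\!\cdot\!\nabla\phi^J-V(\phi)\right],\qquad F>0.\tag{1}$$

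This class contains $f(\phi,R)$ gravity with $f_{,RR}\neq0$: one counts $F=f_{,R}$ as a second field and adds $(FR-f)/2$ to $V$. In the Einstein frame, with metric $Fg_{ab}$, the field metric and the potential are

$$\gamma_{IJ}=\frac{\omega_{IJ}}F+\frac{3F_{,I}F_{,J}}{2F^2},\qquad U=\frac V{F^2}.$$

We assume that $\gamma$ is positive definite. Below, $a$, $t$ and $H$ refer to this frame.

Hwang [1] described the scalar and tensor structures by one quadratic action containing a single function of time. He obtained the conserved large scale solution and, when that function is a power of conformal time, the exact vacuum modes. His scalar results require a single component. We remove both the single-component and the power-law restrictions, and we ask which spectra can be generated and what they determine.

## 2. Cosmological Structures

By a *history* we mean a flat, homogeneous and isotropic solution on conformal times $-\infty<\eta<0$, with $H>0$ and with $a\to\infty$ as $\eta\to0$. We put $x=-\eta$. A prime is $d/dx$ and a dot is $d/dt$.

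Field space vectors are written as columns in an orthonormal frame that is parallel along the trajectory. Let $U_0,U_1,U_2$ be the value, gradient and covariant Hessian of $U$ there. The background equations are

$$\ddot\phi+3H\dot\phi+U_1=0,\qquad \dot H=-\tfrac12|\dot\phi|^2,\qquad U_0=3H^2-\tfrac12|\dot\phi|^2.\tag{2}$$

Define $u=a\dot\phi/H$, $z=|u|$ and $b=1/a$. Then $\epsilon\equiv-\dot H/H^2=z^2b^2/2$, and the expansion obeys

$$b(x)=\int_0^xH\,dy,\qquad \frac1{H(x)}=\frac1{H_\infty}+\frac12\int_x^\infty z^2b\,dy.\tag{3}$$

Here $H_\infty\in(0,\infty]$ is the Hubble rate in the remote past. Since $b$ increases with $x$, the vector $u$ is square integrable at $x=\infty$.

Let $v=a\,\delta\phi$, evaluated in the uniform-curvature gauge. The scalar structures are governed by [2]

$$\delta^2S=\tfrac12\int\left(|v'|^2-|\nabla v|^2+v^TWv\right)d\eta\,d^3x,\qquad v''+k^2v=Wv,\tag{4}$$

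$$W=\frac{a''}a-a^2\left[U_2+\mathcal R-\frac1{a^3}\left(\frac{a^3}H\dot\phi\,\dot\phi^T\right)^{\!\cdot}\,\right].\tag{5}$$

The matrix $\mathcal R_{IJ}=R_{IKJL}\dot\phi^K\dot\phi^L$ is built from the curvature of $\gamma$. Each tensor polarization obeys (4) with $N=1$ and $W=a''/a$.

Using only $|\dot\phi|^2=-2\dot H$, its derivative, and $\mathcal R\dot\phi=0$, substitution gives the identity

$$u''-Wu=\frac{a^3}H\left[(\ddot\phi+3H\dot\phi)^{\cdot}+U_2\dot\phi\right].\tag{6}$$

The right side vanishes by (2). Thus $u$ is a $k=0$ solution, the *adiabatic mode*.

## 3. Classical Evolutions

Suppose that $Z''=WZ$ has a real, everywhere invertible matrix solution for which $B=Z'Z^{-1}$ is symmetric. Then $W=B'+B^2$. Jacobi's substitution $\Phi=Z^{-1}v$ turns (4), up to a total derivative, into

$$\delta^2S=\tfrac12\int\left(\Phi'^TQ\,\Phi'-\partial_i\Phi^TQ\,\partial_i\Phi\right)d\eta\,d^3x,\qquad Q=Z^TZ.\tag{7}$$

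This is the unified action of [1] with a *matrix* coefficient. (Our $Q$ includes the squared scale factor.) Put

$$\mu(X)=\int_0^Xds\int_0^sdy\;\|Q(s)Q(y)^{-1}\|.$$

We call a history with such a $Z$ *admissible* if, for some $c>0$ and $0<\delta\le2$,

$$\|B\|\le\frac cx,\qquad\|W\|\le\frac c{x^2}\quad(x>0),\qquad\qquad\mu(X)\le cX^\delta\quad(X\le1).\tag{8}$$

The first two conditions bound the rates of change, but $c$ need not be small. The third ensures freezing. No asymptotic power law is assumed at either end.

For example, it suffices that the eigenvalues of $x^2W+\frac14$ stay in $[\nu_-^2,\nu_+^2]$, where $0<\nu_-\le\nu_+<\nu_-+2$. The time dependence and the mixing are then arbitrary. Indeed, $\mathcal N=\frac12-xB$ obeys $x\mathcal N'=\mathcal N^2-x^2W-\frac14$, which preserves $\nu_-\le\mathcal N\le\nu_+$ toward decreasing $x$. Starting at ever earlier times gives a global solution. For $y<s\le1$ it satisfies $\|Q(s)Q(y)^{-1}\|\le{\rm const}\cdot s^{1-\nu_+-\nu_-}y^{2\nu_--1}$, so (8) holds with $\delta=2-\nu_++\nu_-$.

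For two solutions of (4) with the same $k^2$, the Wronskian $\{v_1,v_2\}=v_1'^Tv_2-v_1^Tv_2'$ is constant.

**Lemma.** *In an admissible history there is a matrix solution $\chi(k,x)$ of (4), entire in $k^2$, with $Z^{-1}\chi\to0$ and $\Pi\equiv Q(Z^{-1}\chi)'\to1$ as $x\to0$. Every solution freezes, $\Phi\to C=\{\chi,v\}$. If $|k|^2\mu(X)\le\frac13$, the general solution on $(0,X]$ is*

$$\Phi=\Theta\,C+\Big(\int_0^xQ^{-1}\Pi\,dy\Big)D,\qquad\|\Theta-1\|,\ \|\Pi-1\|\le\tfrac32|k|^2\mu(X).\tag{9}$$

*Proof.* The equations

$$\Pi(x)=1-k^2\!\int_0^x\!ds\!\int_0^s\!dy\,Q(s)Q(y)^{-1}\Pi(y),\qquad\Theta(x)=1+k^2\!\int_0^x\!dy\!\int_y^X\!ds\,Q(y)^{-1}Q(s)\Theta(s)$$

are contractions in the supremum norm, with constant $|k|^2\mu(X)$. This gives the bounds, the analyticity, and $\Pi,\Theta\to1$ as $x\to0$. Finiteness of $\mu$ implies that $Q^{-1}$ is integrable at $0$. Both $\chi=Z\int_0^xQ^{-1}\Pi$ and $Z\Theta$ solve (4).

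We have $\{\chi,v\}=\Pi^T\Phi-(Z^{-1}\chi)^TQ\Phi'$. For $\Phi=\Theta$, the last term is bounded by a constant times $\int_0^xdy\int_y^Xds\,\|Q(y)^{-1}Q(s)\|$, which tends to zero. Hence $\{\chi,Z\Theta\}=1$, and likewise $\{\chi,\chi\}=0$. ∎

At $k=0$ we have $\chi=Y\equiv Z\Xi$, where $\Xi=\int_0^xQ^{-1}$. *No nonzero solution $Yd$ is square integrable at infinity.* To see this, let $\xi=d^T\Xi d$. Then $\xi=(Yd)\cdot(Z^{-T}d)\le|Yd|\sqrt{\xi'}$, so $\int_1^\infty|Yd|^{-2}\le1/\xi(1)$. By the Cauchy–Schwarz inequality, $\int_1^\infty|Yd|^2$ must diverge.

Consequently the frozen amplitude of the adiabatic mode,

$$e=\lim_{x\to0}Z^{-1}u,$$

is nonzero. Replacing $Z$ by $ZM^{-1}$, with $M$ constant, sends $C$ to $MC$. In a basis with $e=(1,0,\dots,0)^T$, the components $C_2,\dots,C_N$ are entropy amplitudes. Up to a sign and an admixture of these, $C_1$ is the curvature perturbation.

## 4. Quantum Generations

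The vacuum mode is $w=e^{ikx}m$, where

$$m(x)=1+\int_x^\infty\frac{e^{2ik(y-x)}-1}{2ik}\,W(y)m(y)\,dy.$$

Iteration shows that $w$ is analytic for ${\rm Im}\,k>0$ and continuous up to real $k\ne0$. It also gives

$$\|m-1\|+\frac{\|m'\|}{|k|}\le\frac{\rm const}{|k|x}\quad(|k|x\ge1),\qquad m=1+\frac i{2k}\int_x^\infty W+o(k^{-1})\quad(k\to+\infty).\tag{10}$$

The operator $\hat v_{\bf k}=(2k)^{-1/2}(w\,\hat a_{\bf k}+\bar w\,\hat a^\dagger_{-\bf k})$ freezes by the Lemma. The covariance of its frozen amplitudes is the *spectral matrix*

$$P(k)=\frac{AA^\dagger}{2k},\qquad A(k)=\{\chi,w\}.\tag{11}$$

The dimensionless spectra are the entries of $k^3P/2\pi^2$. For real $k$, the relations $\{w,w\}=0$, $\{\bar w,w\}=-2ik$ and $\{\chi,\chi\}=0$ give

$$\chi=\frac i{2k}\left(\bar wA^T-wA^\dagger\right),\qquad AA^\dagger=\bar AA^T.\tag{12}$$

In particular $P$ is real and symmetric.

For a single field, Habib, Heitmann and Jungman [3] recognized $A$ as a Jost function. Inverse scattering reconstructions were developed in [4], and a first order inverse formula was found in [5]. For two fields, recent exact spectra cover constant turn rates and entropy masses [6], while the standard relation between the scalar and tensor spectra assumes slow roll [7]. To our knowledge, the following exact inversion for several fields is new.

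**Theorem 1 (uniqueness).** *Two admissible histories with the same $e$, and the same $P(k)$ for all $k>0$, have the same $W(x)$ and $u(x)$ up to one constant rotation of the frame. If they also have the same $H_\infty$, they have the same $a(\eta)$, and hence the same tensor modes.*

**Theorem 2 (existence).** *Let $\nu>\frac32$ and $e\ne0$. Let $P(k)$ be any smooth, real, symmetric, positive definite matrix function that equals $k^{-2\nu}P_*$ outside a compact subset of $(0,\infty)$, with $P_*$ constant. For every finite $H_\infty>0$, some theory (1) has an admissible history with exactly the data $(P,e,H_\infty)$. Given $\epsilon_0>2\nu-3$, this history has $\epsilon<\epsilon_0$ at all times if $H_\infty$ is small enough.*

Any smooth positive definite matrix on a closed finite band of positive wavenumbers extends to such a $P$, with $\nu$ as close to $\frac32$ as we wish. So every such matrix is generated by inflation with uniformly small $\epsilon$.

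The proofs adapt the methods of Gel'fand, Levitan and Krein [8,9] and an argument of Bennewitz [10]. We give them in full, because $W$ is singular at $x=0$, has a long range tail, and must come from a solution of (2).

## 5. Uniqueness of the Generating Phase

**Step 1: polynomial bounds.** Let $\Lambda$ denote any expression ${\rm const}\cdot(|k|+|k|^{-1})^n$. We claim that for ${\rm Im}\,k\ge0$, $k\neq0$, and fixed $x$,

$$\|A\|,\ \|A^{-1}\|\le\Lambda,\qquad\|\chi\|\le\Lambda e^{x\,{\rm Im}\,k},\qquad\|w\|\le\Lambda e^{-x\,{\rm Im}\,k}.\tag{13}$$

For a vector solution $v$, put $p=v'-Bv$ and $\rho^2=|kv|^2+|p|^2$. Since $p'=-Bp-k^2v$,

$$|\rho'|\le\left(c/x+{\rm Im}\,k\right)\rho.\tag{14}$$

Take $v=\chi d$ with $|d|=1$. Let $x_0=c_0\min(1,|k|^{-2/\delta})$, where $c_0\le1$ is small enough for (9) to apply with $X=x_0$. By (8), $\|Z(x_0)^{\pm1}\|\le\Lambda$. As $p=Z^{-T}\Pi d$, we get $\Lambda^{-1}\le\rho(x_0)\le\Lambda$. Also $|k|x_0\le1$.

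By (14), the same two-sided bound holds at $x_1=L/|k|$ for any fixed $L$. Propagating with (14) from $x_0$ for $\chi$, and from $x_1$ for $w$, and using (10), proves the last two bounds in (13).

At $x_1$, equation (10) gives

$$A^Td=w^Tp-(w'-Bw)^Tv=e^{ikx_1}\left[p-ikv+O(\rho/L)\right].$$

Moreover $(p^\dagger v)'=|p|^2-\bar k^2|v|^2$, and $p^\dagger v\to0$ as $x\to0$. Therefore

$$|p-ikv|^2=\rho^2+2\,{\rm Im}\,k\int_0^{x_1}\rho^2\,dy\ \ge\ \rho^2.$$

For large fixed $L$, it follows that $|A^Td|$ is comparable to $\rho(x_1)$. This completes (13).

**Step 2: the amplitudes agree.** Label the two histories by $1$ and $2$, and set $O(k)=A_2^{-1}A_1$. Equality of the spectra, together with $A(-\bar k)=\overline{A(k)}$, makes $O$ unitary for real $k\ne0$. The reflection $O(k)=[O(\bar k)^\dagger]^{-1}$ continues it analytically to $\mathbb C\setminus\{0\}$.

By (13), $O$ is a Laurent polynomial. It is bounded on the real axis, so it is constant. It is real on the imaginary axis, so it is orthogonal. Rotating the second frame by $O$ replaces $A_2$ by $A_2O$. We may therefore assume $A_1=A_2=A$.

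**Step 3: the mode equations agree.** Fix $x$ and define

$$E(k)=w_1A^{-1}\chi_2^T-\chi_1(w_2A^{-1})^T.$$

This function is analytic in the upper half plane and bounded by $\Lambda$. For real $k$, equations (12) and (10) give

$$E=\frac i{2k}\left(w_1\bar w_2^T-\bar w_1w_2^T\right)=-\frac1{2k^2}\int_x^\infty(W_1-W_2)\,dy+o(k^{-2}).\tag{15}$$

So $E$ is real on the real axis. By reflection it is a Laurent polynomial, and it vanishes at infinity.

To exclude a pole at zero, take $k=i\kappa$ with $\kappa\to0^+$ in either history. Put $p_w=w'-Bw$ and $p_\chi=\chi'-B\chi$. Then

$$-w^Tp_w=\int_x^\infty\left(p_w^Tp_w+\kappa^2w^Tw\right)dy>0.$$

Hence $w$ is invertible, and $\Gamma=-p_ww^{-1}$ is symmetric and positive. From $A=(p_\chi^T+\chi^T\Gamma)w$ we obtain

$$wA^{-1}=\left(p_\chi\chi^{-1}+\Gamma\right)^{-1}\chi^{-T}.$$

Here $\chi\to Y$, which is invertible. The symmetric matrix $p_\chi\chi^{-1}$ tends to $(Z\Xi Z^T)^{-1}>0$. So $wA^{-1}$ stays bounded, and so does $E$. Thus $E\equiv0$. Since $x$ was arbitrary, (15) gives $W_1=W_2$.

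**Step 4: the backgrounds agree.** Now $w_1=w_2$, so (12) gives $\chi_1=\chi_2$, and in particular $Y_1=Y_2=Y$. Since $\{Y,u_1-u_2\}=e-e=0$, the difference $u_1-u_2$ has the form $Yd$. It is square integrable at infinity, so $d=0$.

Finally, suppose that $H_\infty$ also agrees. Put $\Delta=b_1-b_2$ and $\Sigma=1/H_1-1/H_2$. By (3),

$$\Delta'=-H_1H_2\Sigma,\qquad\Sigma'=-\tfrac12z^2\Delta,\qquad\Delta(0)=0=\Sigma(\infty).$$

If $\Delta$ were positive somewhere, there would be a point with $\Delta>0$ and $\Sigma<0$. Beyond that point $\Delta$ increases and $\Sigma$ decreases, which contradicts $\Sigma(\infty)=0$. Exchanging the labels gives $\Delta\equiv0$. ∎

## 6. Generation of Prescribed Structures

After a constant change of basis $Z\to ZM^{-1}$, we may assume

$$P=c_\nu k^{-2\nu}G(k),\qquad c_\nu=4^{\nu-1}\Gamma(\nu)^2/\pi,$$

where $h=G^{-1}-1$ has compact support in $(0,\infty)$. The case $G=1$ consists of $N$ copies of the Hankel solution of [1].

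**Step 1: an integral equation.** Let $j(t)=\sqrt t\,J_\nu(t)$ and $\hat\jmath(t)=\sqrt t\,J_{\nu-1}(t)$. Define

$$\Omega(x,y)=\int_0^\infty h(q)\,j(qx)j(qy)\,dq,$$

$$K(x,y)+\Omega(x,y)+\int_0^xK(x,s)\Omega(s,y)\,ds=0\qquad(0<y\le x).\tag{16}$$

A hat on any other symbol in this section means that $j$ is replaced by $\hat\jmath$.

The Hankel transform is unitary and carries $1+\Omega$ to multiplication by $G^{-1}$. So $1+\Omega$ is positive on $L^2(0,x)$, with an inverse bounded uniformly in $x$. Hence (16) has a unique solution. The matrix

$$K(x,x)=-\Omega(x,x)+\Omega(x,\cdot)(1+\Omega)^{-1}\Omega(\cdot,x)\tag{17}$$

is symmetric. We shall show that the required $Z$ is

$$\boxed{\;Z(x)^{-T}=x^{\nu-1/2}+\int_0^x\hat K(x,y)\,y^{\nu-1/2}\,dy.\;}\tag{18}$$

**Step 2: the exact modes.** Put

$$\psi(k,x)=j(kx)+\int_0^xK(x,y)j(ky)\,dy.$$

Equation (16) says that $K(x,y)=-\int\psi(q,x)h(q)j(qy)\,dq$. Write $j_k=j(kx)$, and define

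$$(gT)(k)=g(k)+\int g(q)h(q)D(q,k)\,dq,\qquad D(q,k)=\int_0^xj(qy)j(ky)\,dy.$$

Then $\psi T=j_k$ and $\hat\psi\hat T=\hat\jmath_k$.

The operator $T$ is injective. If $gT=0$, then $\int g(q)h(q)j(qy)\,dq$ is annihilated by $1+\Omega$ on $(0,x)$, so it vanishes there, and then $g=0$. On the support of $h$, the operator $T$ is the identity plus a compact operator depending smoothly on $x$. Hence $\psi$ is smooth in $x>0$.

With $\beta=(\nu-\frac12)/x$, the Bessel recurrences read $j_k'=k\hat\jmath_k-\beta j_k$ and $\hat\jmath_k'=-kj_k+\beta\hat\jmath_k$. An integration by parts gives $kD-q\hat D=-j_q\hat\jmath_k$, and the same identity holds with $q$ and $k$ exchanged. Abbreviating $K(x,x)$ and $\hat K(x,x)$ by $K$ and $\hat K$, we obtain

$$\psi'T=k\hat\jmath_k+(K-\beta)j_k,\qquad(k\hat\psi)T=k\hat\jmath_k+\hat Kj_k,$$

$$\hat\psi'\hat T=-kj_k+(\hat K+\beta)\hat\jmath_k,\qquad(k\psi)\hat T=kj_k-K\hat\jmath_k.$$

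Injectivity now yields

$$\psi'=B\psi+k\hat\psi,\qquad\hat\psi'=-B\hat\psi-k\psi,\qquad B\equiv-\beta+K(x,x)-\hat K(x,x).\tag{19}$$

So $\psi$ solves (4) with $W=B'+B^2$.

Divide the second equation by $k^{\nu-1/2}$ and let $k\to0$. This shows that the right side of (18) solves $X'=-BX$. It behaves as $x^{\nu-1/2}$ near zero, so it is invertible everywhere. Thus (18) defines an invertible $Z$ with $Z'=BZ$ and $B$ symmetric.

**Step 3: early times.** Write $j(t)={\rm Re}[e^{it}m_0(t)]$. Here $m_0=e^{-it}\sqrt t\,H^{(1)}_\nu(t)$ for large $t$, $m_0=e^{-it}j(t)$ for small $t$, and the two are joined by a cutoff. Then $m_0$ and $(1+t)^2dm_0/dt$ remain bounded under any number of applications of $t\,d/dt$. The same holds for $\hat\jmath$, because $\nu>\frac32$.

The product $j(qx)j(qy)$ splits into terms with phases $e^{\pm iq(x-y)}$ and $e^{\pm iq(x+y)}$. Integrating by parts in $q$ gives, for every $n$,

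$$\|\Omega\|\le\frac{C_n}{(1+|x-y|)^n},\qquad\|(\partial_x+\partial_y)\Omega\|\le\frac{\rm const}{(1+x+y)^2}.\tag{20}$$

For the second bound, note that $\partial_x+\partial_y$ annihilates the first phase and so falls on $m_0$. The same splitting gives, as $x\to\infty$,

$$\Omega(x-t,x-s)\to\Omega_\infty(t-s),\qquad\Omega_\infty(t)=\frac1\pi\int_0^\infty h(q)\cos qt\,dq.$$

All of this also holds for $\hat\Omega$, with the *same* limit.

Put $\kappa_x(t)=K(x,x-t)$, and extend $K$ and $\Omega$ by zero to negative arguments. The extension of $\Omega$ is $C^1$. Equation (16) becomes an equation for $\kappa_x$ on the fixed space $L^2(0,\infty)$, with kernel $\Omega(x-s,x-t)$.

The iterated commutators of this operator with multiplication by $t$ are uniformly bounded, by (20) and Schur's test. Multiply the equation by $t^n$ and commute this factor through the operator. Induction on $n$ gives

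$$\sup_x\|(1+t)^n\kappa_x\|_{L^2}<\infty\qquad\text{for all }n.\tag{21}$$

[Such commutator estimates are standard; see [11].] By dominated convergence, the operators converge strongly as $x\to\infty$. Their inverses do too, by uniform positivity. With (21), both $\kappa_x$ and $\hat\kappa_x$ converge in $L^1$ and $L^2$ to the solution of

$$\kappa(t)+\Omega_\infty(t)+\int_0^\infty\kappa(s)\Omega_\infty(t-s)\,ds=0\qquad(t>0).\tag{22}$$

In particular, by (16), $K(x,x)-\hat K(x,x)\to0$.

Let $\Omega_1(t,s)=[(\partial_x+\partial_y)\Omega](x-t,x-s)$. Differentiating (17) on the fixed space gives

$$-\frac d{dx}K(x,x)=\Omega_1(0,0)+\int\kappa_x\Omega_1(\cdot,0)+\int\Omega_1(0,\cdot)\kappa_x^T+\iint\kappa_x\Omega_1\kappa_x^T.$$

By (20), $\|\Omega_1(t,s)\|\le{\rm const}\cdot(1+t)^2(1+x)^{-2}$. So (21) makes this derivative $O((1+x)^{-2})$, and the same is true for $\hat K$. Therefore

$$B+\beta=O\big((1+x)^{-1}\big),\qquad(B+\beta)'=O\big((1+x)^{-2}\big).$$

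This proves the first two conditions in (8). The third holds with $\delta=2$, since $x^{\nu-1/2}Z\to1$ as $x\to0$.

**Step 4: the spectrum.** Put $\alpha(k)=1+\int_0^\infty\kappa(t)e^{-ikt}dt$. By (22), $\alpha G^{-1}-1$ is the Fourier transform of an integrable function supported in $t\le0$. (Here $G$ is extended evenly.) The same is true of $\alpha^\dagger-1$, and hence of $\alpha G^{-1}\alpha^\dagger-1$. The last expression is Hermitian, so its support also lies in $t\ge0$. It must therefore vanish, which gives

$$\alpha^\dagger\alpha=G.\tag{23}$$

Let $\theta=\nu\pi/2+\pi/4$. The $L^1$ convergence of $\kappa_x$ and $\hat\kappa_x$ implies, as $x\to\infty$,

$$\psi=\sqrt{2/\pi}\,{\rm Re}\big[\alpha e^{i(kx-\theta)}\big]+o(1),\qquad\hat\psi=\sqrt{2/\pi}\,{\rm Re}\big[i\alpha e^{i(kx-\theta)}\big]+o(1).$$

The behavior at $x=0$ identifies $\chi=2^{\nu-1}\Gamma(\nu)k^{-\nu-1/2}\psi$. Evaluating $\{\chi,w\}$ at infinity with (19), we find

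$$A=-ie^{i\theta}\sqrt{2/\pi}\;2^{\nu-1}\Gamma(\nu)\,k^{1/2-\nu}\,\alpha^\dagger.$$

Equations (11) and (23) give $P=c_\nu k^{-2\nu}G$, as required.

Also $x^{1/2-\nu}Z^{-T}\to\alpha(0)$ at infinity, and $\alpha(0)$ is orthogonal by (23). Set $u=Ze$. Then $u$ never vanishes, and $x^{2\nu-1}z^2$ has positive limits at both ends.

**Step 5: the expansion.** Consider the continuous functions $0\le H\le H_\infty$ on $(0,\infty)$, with locally uniform convergence. Inserting the first equation of (3) into the second defines a map of this convex set into itself. Since $\int^\infty yz^2dy<\infty$, the map is continuous and its range is locally equicontinuous. The Schauder–Tychonoff theorem gives a fixed point, which is smooth and positive.

This $H$ increases with $x$. Hence $b$ is convex, $b\le xH$, and $b(y)\ge b(x)\,y/x$ for $y\ge x$. Equation (3) then gives

$$\frac x{b(x)}\ge\frac1{H(x)}\ge\frac{b(x)}{2x}\int_x^\infty yz^2dy.$$

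Together with $b\le H_\infty x$, this yields

$$\epsilon\le\min\left(\frac{x^2z^2}{\int_x^\infty yz^2\,dy},\ \ \tfrac12H_\infty^2x^2z^2\right).$$

The first entry tends to $2\nu-3$ as $x\to0$, so it is below $\epsilon_0$ on some interval $(0,x_*]$. The second is uniformly below $\epsilon_0$ on $[x_*,\infty)$ when $H_\infty$ is small.

**Step 6: the action.** Define $\dot\phi=Hu/a$. By (3), $\dot H=-\frac12|\dot\phi|^2$. Let $\sigma$ be the arc length, $\dot\sigma=|\dot\phi|>0$, and let $n=u/z$. Complete $n$ to an orthonormal basis by vectors $n_i$ satisfying $dn_i/d\sigma=-\lambda_in$, where $\lambda_i=n_i\cdot dn/d\sigma$. Take the field space with coordinates $(\sigma,s^2,\dots,s^N)$ and metric

$$\gamma=e^{-2\lambda_i(\sigma)s^i}d\sigma^2+\sum_i(ds^i)^2.$$

Along $s=0$ we have $\nabla_\sigma\partial_\sigma=\lambda_i\partial_i$ and $\nabla_\sigma\partial_i=-\lambda_i\partial_\sigma$. So this axis has the prescribed velocity in a parallel frame.

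Define $U_0$ and $U_1$ by (2), and define the symmetric matrix $U_2$ by (5). Differentiation gives $\dot U_0=U_1\cdot\dot\phi$. Since $u''=Wu$, identity (6) gives $\dot U_1=U_2\dot\phi$. Now put

$$U=U_0(\sigma)+(n_i\cdot U_1)s^i+\tfrac12(n_i\cdot U_2n_l)s^is^l.$$

The first relation shows that $\nabla U=U_1$ on the axis. The second fixes the Hessian components that have a tangential index. The normal components are correct because the coordinate lines in $s$ are geodesics. Thus (2) and (5) hold.

Finally, choose any smooth $F>0$, and set $V=F^2U$ and $\omega_{IJ}=F\gamma_{IJ}-3F_{,I}F_{,J}/(2F)$. This gives a theory (1) with the required history. ∎

## 7. Observable Consequences

*The scalar spectra obey no universal shape constraint.* On a finite band, smooth curvature, entropy and cross spectra can be prescribed independently, subject only to positive definiteness. Thus no growth limit such as the $k^4$ behavior found in [12] holds throughout the class (1), even when $\epsilon$ is uniformly small.

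*The tensor spectrum obeys an exact consistency relation.* The data $(P,e)$ fix $z$. Equation (3) then fixes $a$, and with it the tensor spectrum, in terms of the single number $H_\infty$. Later processing $C\to MC$, with $M$ constant, invertible and $Me=e$, only changes the choice of $Z$. The transfer coefficients therefore need not be known.

For example, take $P=k^{-2\nu}P_*$ with $\nu>\frac32$. Then $z^2=c_\nu x^{1-2\nu}e^TP_*^{-1}e$. The choice $H_\infty=\infty$ is power-law inflation, with tensor spectrum

$$P_T=\frac{16\epsilon}{e^TP^{-1}e}.$$

For two fields this reads $P_T/P_{11}=16\epsilon\,(1-P_{12}^2/P_{11}P_{22})$, the relation of [7].

*Every turn leaves a scale dependent correlation.* Suppose that $P^{-1}e$ has a direction independent of $k$. For two fields, this means that $P_{12}/P_{22}$ is constant. Then the trajectory runs along a geodesic.

To prove this, let $\ell$ be that direction, normalized by $\ell\cdot e=1$, and put $M=2e\ell^T-1$. Then $M^2=1$, $Me=e$ and $MPM^T=P$. Apply Section 5 to the same history with the two choices $Z$ and $ZM^{-1}$. The resulting rotation $O=A^{-1}MA$ fixes $u(x)$ for all $x$. Its fixed space is a line, so $u$ keeps a constant direction in the parallel frame.

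*The first order formula is recovered.* For $N=1$, linearizing (18) gives

$$\delta\ln Q=-2\int\delta G(k)\,j(kx)\hat\jmath(kx)\,\frac{dk}k.$$

As $\nu\to\frac32$, the kernel $2j\hat\jmath$ becomes $\frac2\pi\left[(1-\cos2t)/t-\sin2t\right]$, with $t=kx$. This is the kernel of [5].

Three limitations remain.

1. Theorem 1 needs the whole matrix at all $k$. By Theorem 2, a finite band cannot suffice.
2. Theorem 1 excludes heavy fields, whose large scale modes oscillate so that no invertible $Z$ exists. Some such hypothesis is necessary: inserting a bound state in a decoupled entropy channel changes $W$ but multiplies its Jost function only by a phase [9].
3. Theorem 1 covers $f(\phi,R)$ gravity, but Theorem 2 chooses the field metric. We do not claim that every spectral matrix occurs within that smaller class.
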